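\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Generic leaves with a Cantor set of ends]
{Generic leaves with a Cantor set of ends which are not quasi-isometric to Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R30; Secondary 20F65, 37A20, 37C85.}

\begin{abstract}
We settle the remaining case of Hector's problem on generic leaves. There are minimal real-analytic foliations of closed $3$-manifolds whose generic leaves have a Cantor set of ends and are quasi-isometric to a fixed vertex-transitive graph, but which have no leaf quasi-isometric to a Cayley graph. We also give a transversely Cantor counterexample with a transverse invariant measure, and we determine which graphs are quasi-isometric to the generic leaves of a minimal lamination.
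\end{abstract}

\maketitle

\section{Introduction}

The problem studied here comes from two analogies between leaves of compact laminations and finitely generated groups. We say that \emph{generic leaves} have a property if the leaves having it form a residual set.
\begin{list}{}{\leftmargin=18pt}
\item[(1)] Like groups, the generic leaves of a minimal lamination have $0$, $1$, $2$ or a Cantor set of ends. This was proved by J.~Cantwell and L.~Conlon \cite{CC}, after \'E.~Ghys \cite{Ghys1} had proved it for almost every leaf with respect to a harmonic measure.
\medskip
\item[(2)] G.~Hector claimed that generic leaves are actually quasi-isometric to Cayley graphs. As explained by F.~Alcalde Cuesta, \'A.~Lozano Rojo and M.~Mart\'{\i}nez in \cite{ALM}, the work of E.~Blanc \cite{Blanc} confirms this for two ends. They disproved it for one end, using tilings of the solvable groups $Sol(a,b)$. They left open the case of a Cantor set of ends, which they report to be the one Hector cared about.
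\end{list}
\medskip

We show that the claim fails in this last case too, and already for foliations by surfaces of $3$-manifolds. For coprime integers $q>p\geq2$, Theorem~\ref{thm:analytic} provides a minimal real-analytic foliation of a closed oriented $3$-manifold such that:
\begin{list}{}{\leftmargin=18pt}
\item[(i)] all but countably many leaves have a Cantor set of ends,
\item[(ii)] these leaves are quasi-isometric to one vertex-transitive graph $Y(p,q)$,
\item[(iii)] no leaf is quasi-isometric to a Cayley graph.
\end{list}
The graph $Y(p,q)$ is assembled from copies of the Diestel--Leader graph $DL(p,q)$ of \cite{DL}, which is not quasi-isometric to a Cayley graph by a theorem of A.~Eskin, D.~Fisher and K.~Whyte \cite{EFW}. The starting point is that $DL(p,q)$ is the generic orbit graph of a transversely affine variant of M.~Hirsch's foliation \cite{Hirsch}.
\medskip

These examples, like those of \cite{ALM}, rely on one-ended nonunimodular geometries. One could hope to save the claim by excluding one-ended pieces, or by asking for a transverse invariant measure. Theorem~\ref{thm:measure} rules out both hopes. It gives a minimal transversely Cantor counterexample without holonomy and with a transverse invariant measure, whose leaves are quasi-isometric to tree-like arrangements of cycles and lines. Its proof does not use \cite{EFW}.

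The correct replacement for Cayley graphs is given by Theorem~\ref{thm:characterization}: an infinite graph of bounded degree is quasi-isometric to the generic leaves of a minimal lamination if and only if it is roughly transitive. The necessity of this condition is essentially due to J.~A.~\'Alvarez L\'opez and A.~Candel \cite{AC}. For the sufficiency we use a space of pointed graphs, as in the Ghys--Kenyon lamination \cite{Ghys2}; see \cite{AB} for the realization of a single leaf. It follows that every $Sol(a,b)$ with $a,b>0$ is quasi-isometric to the leaves of a minimal transversely Cantor lamination, whereas the construction of \cite{ALM} needs $2^{b/a}$ to be an integer. We also get a continuum of counterexamples with a Cantor set of ends.

The other problem considered in \cite{ALM} is the conjecture of T.~Giordano, I.~Putnam and C.~Skau that free minimal Cantor actions of countable amenable groups are affable \cite{GPS}. We do not settle it. Appendix~A only records that the transversely Cantor counterexamples built here are not affable.

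\section{A family of graphs with a Cantor set of ends}

Graphs are connected and of bounded degree unless otherwise stated, and their vertex sets carry the path metric. Cayley graphs are taken with respect to finite generating sets. For $K\geq1$, a map $\varphi$ is a \emph{$K$-embedding} if
\[
K^{-1}d(u,v)-K\leq d(\varphi(u),\varphi(v))\leq K d(u,v)+K,
\]
and a \emph{$K$-quasi-isometry} if moreover its image is $K$-dense. A space is \emph{roughly transitive} if, for some $K$, any point can be sent to any other by a $K$-quasi-isometry of the space. This property is invariant under quasi-isometries, and Cayley graphs have it.

\begin{lemma}\label{lem:limit}
Let $Y$ be a roughly transitive graph and $(Y',o')$ a pointed graph. If each ball centered at $o'$ is isometric to a ball of $Y$, with center sent to center, then $Y'$ is quasi-isometric to $Y$.
\end{lemma}

\begin{proof}
Fix $o\in Y$. Composing the given isometries with $K$-quasi-isometries of $Y$, we obtain $K$-embeddings $\varphi_r:B(o',r)\to Y$ with $\varphi_r(o')=o$. By local finiteness, a subsequence converges pointwise to a $K$-embedding $\varphi$. For large $r$, a given $y\in Y$ is $K$-close to the image under $\varphi_r$ of the finite ball of radius $K(d(o,y)+2K)$ about $o'$. Hence the image of $\varphi$ is $K$-dense.
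\end{proof}

Let $D$ be an infinite graph. A \emph{tree of copies of $D$} is a graph $Y$ made of disjoint copies of $D$, called \emph{blocks}, and of oriented edges, called \emph{links}, subject to two conditions. Each vertex is the origin of exactly one link and the end of exactly one link, and collapsing every block to a point yields a tree. Such a graph is obtained by starting with one block and repeatedly attaching a new block for each missing link.

Each link separates $Y$ into two infinite \emph{sides}. Consequently blocks are isometrically embedded, and bounded neighborhoods of two different blocks have bounded intersection. If we remove a finite connected set from $Y$, every remaining component contains a side of some link, and every side contains two disjoint sides. Thus $Y$ has no isolated end, so it has a Cantor set of ends.

Assume now that $D$ is roughly transitive and has one end. It is then uniformly one-ended:
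\begin{equation}\label{eq:oneend}
\parbox{0.82\textwidth}{for each $r$ there is $r'$ such that, for every $v\in D$, any two vertices outside $B(v,r')$ are joined by a path avoiding $B(v,r)$.}
\end{equation}
Indeed, this holds at one vertex $o$, and paths far from $o$ are carried to paths far from $v$ by a $K$-quasi-isometry sending $o$ to $v$.

The next two statements adapt to our setting the argument of P.~Papasoglu and K.~Whyte \cite{PW} on the one-ended factors of a free product.

\begin{lemma}\label{lem:block}
For each $K$ there is $R$ such that the image of any $K$-embedding $\psi:D\to Y$ lies in the $R$-neighborhood of a block. Here $Y$ may be a tree of copies of any infinite graph.
\end{lemma}

\begin{proof}
Let $e$ be a link with origin $y$. The set $S_e=\{v\mid d(\psi(v),y)\leq2K\}$ has diameter at most $r=5K^2$. It contains any two adjacent vertices whose images are separated by $e$. Take $r'$ from \eqref{eq:oneend} and put $R_0=Kr'+3K$.

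If $S_e$ is empty, then $\psi(D)$ lies on one side of $e$. Otherwise choose $v\in S_e$. All vertices outside $B(v,r')$ are sent to the same side of $e$, and the others are sent into $B(y,R_0)$. In both cases one side, which we call \emph{large}, receives all but finitely many vertices, and the points of $\psi(D)$ on the other side are within $R_0$ of $y$.

In the tree of blocks, let each link point to its large side. Two large sides cannot be disjoint, so at most one link points away from any block. Start at the block containing a given point of $\psi(D)$ and follow the arrows. This point is on the small side of every link we cross, hence within $R_0$ of it. So the process stops at a block $B$, and all links incident to $B$ point to $B$. Every point of $\psi(D)\setminus B$ is on the small side of one of them, and we may take $R=R_0+1$.
\end{proof}

\begin{proposition}\label{prop:blocks}
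Let $D$ and $D'$ be roughly transitive graphs with one end, and let $Y$ and $Y'$ be trees of copies of $D$ and $D'$.
\begin{enumerate}
\item If $Y$ and $Y'$ are quasi-isometric, so are $D$ and $D'$.
\item If $Y$ is quasi-isometric to a Cayley graph, so is $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi:Y\to Y'$ be a $K$-quasi-isometry, $\bar\varphi$ a quasi-inverse and $B$ a block of $Y$. By Lemma~\ref{lem:block}, $\varphi(B)$ lies near a block $B'$, and $\bar\varphi(B')$ lies near a block $B''$. Then $B$ lies in a bounded neighborhood of $B''$, whence $B''=B$. It follows that the Hausdorff distance between $\varphi(B)$ and $B'$ is bounded in terms of $K$, $D$ and $D'$. This proves (1).

For (2), let $\varphi:Y\to G$ be a quasi-isometry to a finitely generated group with a left invariant word metric. The maps $\bar\varphi\circ g\circ\varphi$, for $g\in G$, are quasi-isometries of $Y$ with common constants. Hence there is $R$ such that, for each $g$ and each block $B$, the set $g\varphi(B)$ is within Hausdorff distance $R$ of $\varphi(g\cdot B)$ for some block $g\cdot B$. Different blocks are at infinite Hausdorff distance, so $g\cdot B$ is unique and we obtain an action of $G$ on the set of blocks.

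Fix $B$ and let $G_B$ be its stabilizer. If $g\in\varphi(B)$, then $\varphi(g^{-1}\cdot B)$ meets the ball of radius $R$ about the identity. Only finitely many blocks have this property. So there are $g_1,\dots,g_m\in\varphi(B)$ with
\[
\varphi(B)\subset G_Bg_1\cup\dots\cup G_Bg_m .
\]
Conversely, $G_Bg_1$ lies in the $R$-neighborhood of $\varphi(B)$. Thus $G_B$, with the metric restricted from $G$, is quasi-isometric to $D$.

Since $D$ is a connected graph, there is $C$ such that any $g,h\in G_B$ are joined inside $G_B$ by at most $Cd(g,h)$ steps of length at most $C$. Therefore the elements of $G_B$ of length at most $C$ generate it, and the resulting word metric is bi-Lipschitz equivalent to the restricted one.
\end{proof}

\section{The Hirsch construction and the Diestel--Leader graphs}\label{sec:Hirsch}

Fix coprime integers $q>p\geq2$, and put $\lambda=q/p$, $\delta=1/q$ and $\T=\R/\Z$. Foliate $S^2\times\T$ by the spheres $S^2\times\{x\}$, where $S^2=\C\cup\{\infty\}$. For $1\leq m\leq q$ and $c\in\C$, the map
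\[
(z,u)\in\{|z|<\delta\}\times\T\longmapsto(c+e^{2\pi iu}+z,\,mu)
\]
is an orientation-preserving real-analytic open embedding; it is injective because $2\sin(\pi/m)\geq4/m>2\delta$ for $m\geq2$. We call its image a \emph{tube of degree $m$}. It meets each sphere in $m$ discs, and tubes whose centers $c$ are $5$ apart are disjoint.

Take two disjoint tubes and an orientation-preserving analytic diffeomorphism $f$ of $\T$. To \emph{join the tubes by $f$}, remove $\{|z|\leq\delta/2\}$ from each of them, and identify what remains by
\[
(z,u)\longmapsto\bigl(\delta^2/(2z),f(u)\bigr).
\]
The result is a closed oriented real-analytic $3$-manifold, to which the foliation descends. Hirsch's foliation arises in essentially this way from tubes of degrees $1$ and $2$.

Let $\F(p,q)$ be the foliation obtained by joining tubes of degrees $p$ and $q$ by the identity. It is transversely affine. The torus $|z|=\delta/\sqrt2$ cuts its leaves into a compact family of spheres with holes, one for each $x\in\T$. The sphere $pu$ is glued to the sphere $qu$ for each $u\in\T$. Hence the leaves are quasi-isometric to the \emph{orbit graphs}, that is, to the components of the graph with vertex set $\T$ and with one edge
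\begin{equation}\label{eq:edges}
pu\longrightarrow qu\qquad\text{for each }u\in\T .
\end{equation}
In particular, leaves and orbit graphs have the same ends.
\medskip

Let $\Gamma$ be the group generated by the affine maps $\tau(x)=x+1$ and $\sigma(x)=\lambda x$ of $\R$, and put $T=\langle\tau\rangle$. Since $\Z[\lambda,\lambda^{-1}]$ is the ring $A=\Z[1/pq]$, the group $\Gamma$ consists of the maps $x\mapsto\lambda^n(x+c)$ with $n\in\Z$ and $c\in A$. Let $D(p,q)$ be the graph whose vertices are the cosets $Tg$ and whose edges are the pairs $Tg\to T\sigma g$, for $g\in\Gamma$. It is connected, and $\Gamma$ acts transitively on its vertices from the right.

The edges leaving $Tg$ lead to $T\sigma\tau^kg$ with $0\leq k<p$. Those entering $Tg$ come from $T\sigma^{-1}\tau^kg$ with $0\leq k<q$. For $x\in\R$, they correspond to the edges \eqref{eq:edges} with $u=(g(x)+k)/p$ and $u=(g(x)+k)/q$ respectively. Therefore
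\begin{equation}\label{eq:cover}
Tg\longmapsto g(x)\bmod1
\end{equation}
is a covering of the orbit graph of $x$. It is an isomorphism when the stabilizer of $x$ is trivial, and in particular when $x$ is irrational.

Recall the definition of $DL(p,q)$. Take regular trees of degrees $p+1$ and $q+1$ with height functions to $\Z$. In the first tree each vertex has $p$ neighbors above it and one below. In the second, it has one above and $q$ below. The vertices of $DL(p,q)$ are the pairs of vertices of equal height, and two pairs are adjacent when both coordinates are.

\begin{proposition}\label{prop:DL}
The graph $D(p,q)$ is isomorphic to $DL(p,q)$ and has one end. Thus all but countably many leaves of $\F(p,q)$ are quasi-isometric to $DL(p,q)$.
\end{proposition}

\begin{proof}
The first assertion is a form of the familiar $p$-adic model of $DL(p,q)$; we include a proof. The coset of $x\mapsto\lambda^n(x+c)$ is described by the pair $(n,c+\lambda^{-n}\Z)$. Two such pairs at consecutive heights are adjacent if and only if the corresponding subsets of $A$ intersect.

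Put $P_n=p^n\Z[1/q]$ and $Q_n=q^{-n}\Z[1/p]$. The groups $P_n$ decrease with index $p$, the groups $Q_n$ increase with index $q$, and each family has union $A$. Their cosets in $A$, joined by inclusion at consecutive heights, form the two trees above. By B\'ezout's identity,
\[
P_m+Q_n=A\quad\text{and}\quad P_n\cap Q_n=\lambda^{-n}\Z\qquad(m,n\in\Z).
\]
So $(n,c+\lambda^{-n}\Z)\mapsto(c+P_n,c+Q_n)$ is a bijection onto the vertices of $DL(p,q)$. It preserves adjacency, and both graphs have degree $p+q$. Hence it is an isomorphism.

To count the ends, let $A_N=(pq)^{-N}\Z$. Note that $\lambda^n\in A_N$ if and only if $|n|\leq N$. The finite sets
\[
B_N=\{(n,c+\lambda^{-n}\Z)\mid |n|\leq N,\ c\in A_N\}
\]
exhaust the graph, and we show that their complements are connected.

For $c\in A$, consider the line $\ell_c=\{(n,c+\lambda^{-n}\Z)\mid n\in\Z\}$. The complement of $B_N$ is the union of the lines $\ell_c$ with $c\notin A_N$. Given $c,c'\notin A_N$, choose $n\geq N$ with $c,c'\in A_n$. As $A_n=\lambda^n\Z+\lambda^{-n}\Z$, there is $\alpha\in\lambda^n\Z$ with $c'-c-\alpha\in\lambda^{-n}\Z$. Put $\beta=\lambda^{n+1}$, which is not in $A_n$. No term of the sequence
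\[
c,\quad c+\beta,\quad c+\beta+\alpha,\quad c'+\beta,\quad c'
\]
belongs to $A_N$, and the lines of consecutive terms share a vertex.
\end{proof}

\section{Constructing an analytic counterexample}

We now add two tubes of degree $1$, disjoint from each other and from the previous ones, and join them by a generic diffeomorphism.

Let $E$ be the real Banach space of bounded $1$-periodic holomorphic functions on $\{|\operatorname{Im}z|<1\}$ which are real on $\R$. Let $U\subset E$ be the open set of those $\eta$ with $1+\eta'>0$ on $\R$. For $\eta\in U$, the map $f_\eta(x)=x+\eta(x)$ is an analytic diffeomorphism of $\R$ commuting with $\tau$, and we use the same name for the induced map of $\T$. Denote by $\F_\eta(p,q)$ the foliation obtained from $\F(p,q)$ by joining the new tubes by $f_\eta$. Its orbit graphs have the edges \eqref{eq:edges} together with the edges $x\to f_\eta(x)$.

Consider the HNN extension
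\[
H=\langle\,\Gamma,t\mid t\tau t^{-1}=\tau\,\rangle,
\]
and let $\rho_\eta$ be its action on $\R$ which extends that of $\Gamma$ and sends $t$ to $f_\eta$. Let $Y(p,q)$ be the graph with vertices $Th$, edges $Th\to T\sigma h$ and links $Th\to Tth$, for $h\in H$. It is vertex-transitive. When the links are deleted, there remains one copy of $D(p,q)$ for each coset $\Gamma h$. Collapsing these copies gives the Bass--Serre tree of $H$, whose edge $Th$ joins $\Gamma h$ to $\Gamma th$ \cite{Serre}. So $Y(p,q)$ is a tree of copies of $DL(p,q)$.

The following proposition is a relative version of the classical fact that generic homeomorphisms of the circle generate a free group \cite{Ghys3}.

\begin{proposition}\label{prop:generic}
The action $\rho_\eta$ is faithful for all $\eta$ in a residual subset of $U$.
\end{proposition}

\begin{proof}
Every element of $H\setminus\Gamma$ is represented by a \emph{reduced word}
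\[
w=\gamma_nt^{\varepsilon_n}\gamma_{n-1}\cdots\gamma_1t^{\varepsilon_1}\gamma_0
\]
of some length $n\geq1$. This means that $\gamma_i\in\Gamma$, that $\varepsilon_i=\pm1$, and that $\gamma_i\notin T$ whenever $\varepsilon_{i+1}=-\varepsilon_i$. Let $U_n$ be the set of $\eta$ for which no reduced word of length between $1$ and $n$ acts trivially, so that $U_0=U$. We prove by induction that $U_n$ is residual.

There are countably many words, and the condition $\rho_\eta(w)\neq\mathrm{id}$ is open. It is therefore enough to take $w$ of length $n$ and $\eta\in U_{n-1}$ with $\rho_\eta(w)=\mathrm{id}$, and to make $w$ act nontrivially by an arbitrarily small change of $\eta$.

Let $w_i=\gamma_{i-1}t^{\varepsilon_{i-1}}\cdots t^{\varepsilon_1}\gamma_0$. Put $v_i=w_i$ if $\varepsilon_i=1$, and $v_i=t^{-1}w_i$ if $\varepsilon_i=-1$. When $w$ is applied to $x$, its $i$-th letter $t^{\pm1}$ uses only the value of $f_\eta$ at the point $u_i=\rho_\eta(v_i)(x)$. We claim that
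\begin{equation}\label{eq:distinct}
\rho_\eta(v_nv_i^{-1})\notin T\qquad(1\leq i<n).
\end{equation}
Write $m_i=\gamma_{n-1}t^{\varepsilon_{n-1}}\cdots t^{\varepsilon_{i+1}}\gamma_i$.

If $\varepsilon_n=\varepsilon_i$, then $v_nv_i^{-1}$ is $m_it^{\varepsilon_i}$ or $t^{\varepsilon_n}m_i$. Its product with any element of $T$ is a reduced word of length $n-i$, which acts nontrivially.

If $\varepsilon_n=-\varepsilon_i$, then $v_nv_i^{-1}$ is $m_i$ or $t^{-1}m_it$. Since $t$ centralizes $T$, we only need $\rho_\eta(m_i)\notin T$. For $i<n-1$ this follows in the same way, $m_i$ being reduced of length $n-1-i$. For $i=n-1$ we have $m_i=\gamma_{n-1}\notin T$, because $w$ is reduced. This proves \eqref{eq:distinct}.

By \eqref{eq:distinct} and analyticity, for all but countably many $x$ we have $u_n-u_i\notin\Z$ for every $i<n$. Fix such an $x$. Choose a real trigonometric polynomial $\theta$ vanishing at $u_1,\dots,u_{n-1}$ but not at $u_n$. Replacing $\eta$ by $\eta+s\theta$, with $s\neq0$ small, does not affect the first $n-1$ letters $t^{\pm1}$ in the computation of $w(x)$. It does change the result of the last one, whatever its sign. So $w$ no longer fixes $x$.
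\end{proof}

We use two results of \cite{EFW}. First, for $p\neq q$, the graph $DL(p,q)$ is not quasi-isometric to any Cayley graph. Second, if $p<q$ and $p'<q'$, and $DL(p,q)$ is quasi-isometric to $DL(p',q')$, then $p,p'$ are powers of a common integer, and so are $q,q'$.

\begin{theorem}\label{thm:analytic}
Let $q>p\geq2$ be coprime. For all $\eta$ in a residual subset of $U$, the foliation $\F_\eta(p,q)$ is a minimal real-analytic foliation by surfaces of a closed oriented $3$-manifold with the following properties. All but countably many leaves are quasi-isometric to $Y(p,q)$ and have a Cantor set of ends. No leaf is quasi-isometric to a Cayley graph.

Moreover, the graphs $Y(2,q)$, with $q$ an odd prime, are pairwise not quasi-isometric.
\end{theorem}

\begin{proof}
The foliation is minimal because $\Gamma$ contains the dense group of translations $A$. Take $\eta$ as in Proposition~\ref{prop:generic}. As in \eqref{eq:cover}, the map
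\[
\pi_x:Th\longmapsto\rho_\eta(h)(x)\bmod1
\]
is a covering from $Y(p,q)$ to the orbit graph of $x$. A nontrivial analytic diffeomorphism of $\R$ has countably many fixed points. Hence all but countably many $x$ have trivial stabilizer in $H$, and for these $\pi_x$ is an isomorphism. The corresponding leaves are quasi-isometric to $Y(p,q)$ and have a Cantor set of ends.

By Propositions~\ref{prop:blocks} and~\ref{prop:DL} and the results just quoted, $Y(p,q)$ is not quasi-isometric to a Cayley graph, and the last assertion of the theorem holds.

Finally, let $Y'$ be any orbit graph, and fix $x$ with trivial stabilizer. Given $r$, the covering $\pi_{x'}$ is injective on the ball of radius $2r+1$ about the vertex $T$ for all $x'$ close to $x$. It then sends the ball of radius $r$ isometrically onto a ball. By minimality, $x'$ can be chosen in $Y'$. If $Y'$ were quasi-isometric to a Cayley graph, it would be roughly transitive. Lemma~\ref{lem:limit} would then make $Y(p,q)$ quasi-isometric to the same Cayley graph, a contradiction.
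\end{proof}

\section{Transversely Cantor laminations}\label{sec:Cantor}

A \emph{graphed Cantor set} is a Cantor set $X$ with a finite symmetric family of fixed-point-free homeomorphisms between clopen subsets, called \emph{moves}. Joining each point to its images defines the orbit graphs. We say that $X$ is \emph{without holonomy} if any composition of moves which fixes a point fixes a neighborhood of it. In this case the ball of radius $r$ about $x$ in its orbit graph, labelled by the moves, is a locally constant function of $x$.

Such an $X$ defines a lamination by the usual thickening \cite{Ghys2}. Replace each point by a sphere with one hole for each neighbor, and glue the holes along the edges in a locally constant way. We obtain a compact lamination by surfaces, without holonomy, with complete transversal $X$. Its holonomy pseudogroup is generated by the moves, and its leaves are quasi-isometric to the orbit graphs.

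We shall pass to minimal closed invariant subsets. Such a subset is again a Cantor set when its orbits are infinite: if it had an isolated point, it would be a single discrete orbit, hence finite.

\begin{theorem}\label{thm:measure}
There is a minimal transversely Cantor lamination by surfaces, without holonomy and with a transverse invariant measure, all of whose leaves have a Cantor set of ends and none of whose leaves is roughly transitive. In particular, no leaf is quasi-isometric to a Cayley graph or to any vertex-transitive graph.
\end{theorem}

\begin{proof}
Let $G=\langle a,s\rangle*\langle b\rangle\cong(\Z\times\Z/2)*\Z$. It acts on $X_0=\{0,1\}^\Z\times\Z/2$ as follows. The element $a$ is the shift $(ax)_i=x_{i+1}$, and $s$ changes the last coordinate. Enumerating the coordinates identifies $X_0$ with the dyadic integers, and $b$ adds $1$. The uniform product measure $\nu$ is invariant, and $b$ is minimal.

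The group $G$ is residually finite, so it acts freely by left translations on its profinite completion $\widehat G$. Hence it acts freely on $X_0\times\widehat G$. Join a point $\xi$, with first coordinate $x\in\{0,1\}^\Z$,
\[
\text{to }b\xi\text{ always},\qquad\text{to }a\xi\text{ if }x_0=1,\qquad\text{to }s\xi\text{ if }x_{-1}\neq x_0 .
\]
This defines a graphed Cantor set without holonomy. Let $X$ be a minimal closed invariant subset. It projects onto $X_0$, since $b$ is minimal.

The right translations of $\widehat G$ commute with the moves, so each translate of $X$ is equal to $X$ or disjoint from it. Therefore each fiber of $X\to X_0$ is a single left coset of the closed subgroup $\{k\mid Xk=X\}$. The moves send fibers to fibers by left translations. Integrating the Haar measures of the fibers against $\nu$, we get an invariant probability measure $\mu$ on $X$.

Let $Y$ be an orbit graph in $X$. It is a subgraph of the Cayley graph of $G$, so each $b$-edge separates it. Call \emph{pieces} the components left after deleting the $b$-edges. They are isometrically embedded, and they are points, cycles or lines; a maximal run of $n\geq1$ ones in $x$ gives a cycle of length $2n+2$. As $b$ is minimal on $X_0$, every half-line of $b$-edges meets cycles of all these lengths. After removing a finite connected set, each component contains a whole side of a $b$-edge, hence such a half-line with the branches issuing from its cycles. So $Y$ has a Cantor set of ends.

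Suppose that $Y$ is roughly transitive with constant $K$, and let $r$ be an integer with $r\geq10K^3$. Consider the points of $X$ whose ball of radius $r$ meets only finite pieces. They form an open set, which has full measure because infinite runs are $\nu$-null. By minimality $Y$ contains such a point $w$. Let $m$ bound the diameters of the pieces meeting $B(w,r)$.

Take a very long cycle with antipodal vertices $v,v'$, and a $K$-quasi-isometry $\varphi$ of $Y$ with $\varphi(v)=w$. A geodesic from $w$ to $\varphi(v')$ must leave the piece it occupies at time $r$. So it crosses a $b$-edge at a vertex $y$ with $r\leq d(w,y)\leq r+m$, and this edge separates $w$ from $\varphi(v')$. Hence the two arcs from $v$ to $v'$ contain vertices $v_1$ and $v_2$ whose images are $2K$-close to $y$. This gives
\[
d(v_1,v_2)\leq5K^2\qquad\text{and}\qquad r/K-3\leq d(v,v_i)\leq K(r+m+3K).
\]
If the cycle is long enough, the last upper bound implies
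\[
d(v_1,v_2)=d(v_1,v)+d(v,v_2)\geq20K^2-6>5K^2,
\]
which is a contradiction.
\end{proof}

We now determine what survives of Hector's claim when the generic leaves share a quasi-isometry type. Laminations are compact and metrizable, with a continuous leafwise Riemannian metric.

\begin{theorem}\label{thm:characterization}
For an infinite graph $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is roughly transitive;
\item $Y$ is quasi-isometric to every leaf of some minimal transversely Cantor lamination by surfaces without holonomy;
\item $Y$ is quasi-isometric to the generic leaves of some minimal lamination.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). We may suppose that $Y$ has no loops or multiple edges. Since the degree is bounded, for each $n\geq1$ a greedy choice gives a coloring $c_n$ of the vertices by a finite set $C_n$ which is injective on every ball of radius $n$.

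Consider the isomorphism classes of pointed graphs with the same degree bound and with such a sequence of colorings. Two of them are close if, for a large $n$, their $n$-balls with the first $n$ colorings are isomorphic. This space is compact, metrizable and totally disconnected. For distinct $i,j\in C_1$, moving a base point of color $i$ to its neighbor of color $j$, when there is one, is a homeomorphism between clopen sets. We take these maps as moves.

Different vertices of one graph have different sequences of colors. So the orbit graph of a point is its underlying graph. Moreover, a composition of moves fixing a point follows a closed path, and hence fixes all nearby points.

Let $X$ be a minimal subset of the closure of the orbit of $Y$. The graphs in $X$ are pointed limits of $Y$, so they are quasi-isometric to $Y$ by Lemma~\ref{lem:limit}. Thus $X$ is a minimal graphed Cantor set without holonomy, and its thickening satisfies (2). Clearly (2) implies (3).

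Assume (3) for a lamination $M$; we follow the category argument of \cite{AC}. The union $M_0$ of the leaves without holonomy is residual \cite{EMT}. Fix $o\in Y$. Let $Z_K$ be the set of $x\in M_0$ whose leaf $L_x$ has a $K$-quasi-isometry to $Y$ sending $x$ to $o$. By Baire's theorem, some $Z_K$ is dense in a nonempty open set $V$.

Let $x\in V\cap M_0$, and let $x_n\in Z_K$ tend to $x$. By local Reeb stability, for each $r$ and all large $n$, the ball $B(x,r)$ of $L_x$ has a $2$-bi-Lipschitz embedding into $L_{x_n}$ which sends $x$ to $x_n$ and covers $B(x_n,r/2)$. Compose it with the given quasi-isometry of $L_{x_n}$, restrict to a net of $L_x$, and pass to the limit as in Lemma~\ref{lem:limit}. We find that $x\in Z_{K'}$, where $K'$ depends only on $K$.

By minimality and compactness, every point of $M$ is at bounded leafwise distance from $V$. So every point of a leaf in $M_0$ can be sent to $o$ by a quasi-isometry with uniform constants. That leaf is therefore roughly transitive, and so is $Y$.
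\end{proof}

Recall from \cite{ALM} that $Sol(a,b)$ is $\R^3$ with the homogeneous metric
\[
e^{-2az}dx^2+e^{2bz}dy^2+dz^2.
\]
For $0<a<b$, it is not quasi-isometric to a Cayley graph, and its quasi-isometry type determines $b/a$ \cite{EFW}.

\begin{corollary}\label{cor:Sol}
For all $a,b>0$, there is a minimal transversely Cantor lamination all of whose leaves are quasi-isometric to $Sol(a,b)$.

There is also a continuum of minimal transversely Cantor laminations without holonomy whose leaves all have a Cantor set of ends and are not quasi-isometric to Cayley graphs. Two leaves in this family are quasi-isometric if and only if they belong to the same lamination.
\end{corollary}

\begin{proof}
A net in $Sol(a,b)$ defines a graph $D$ quasi-isometric to it, which is roughly transitive and has one end. Theorem~\ref{thm:characterization} gives the first assertion. For the second, take $a=1<b$ and let $Y$ be a tree of copies of $D$. By Theorem~\ref{thm:characterization} and Proposition~\ref{prop:blocks}, it is enough to prove that $Y$ is roughly transitive.

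The unit vector field $\partial/\partial z$ has constant divergence $b-a>0$. Hence $Sol(a,b)$ has a positive Cheeger constant, and so does $D$ \cite{Kanai}. Writing $N_R$ for $R$-neighborhoods, there is $h>0$ with $|N_R(S)|\geq(1+h)^R|S|$ for all finite $S\subset D$ and all integers $R\geq0$.

We use the matching argument of Whyte \cite{Whyte}. Let $K$ be an integer constant of rough transitivity, and let $m$ bound the size of the balls of radius $K^2$. Given a $K$-quasi-isometry $\varphi$ of $D$, join $u$ in a first copy of $D$ to $v$ in a second copy when $d(\varphi(u),v)\leq R$. A finite set $S$ in the first copy has at least $(1+h)^R|S|/m$ neighbors. A finite set $S$ in the second copy has at least $(1+h)^{R-K}|S|/m$ neighbors, because each point of $N_{R-K}(S)$ is $K$-close to a point of $\varphi(D)\cap N_R(S)$.

For a large $R$ independent of $\varphi$, the marriage theorem for locally finite graphs gives a bijection of $D$ which is $R$-close to $\varphi$. We may compose it with the transposition of two $R$-close vertices. It follows that, for some $L$, any vertex of $D$ can be sent to any other by an $L$-bi-Lipschitz bijection.

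Now let $u,v\in Y$. Send the block of $u$ to that of $v$ by such a bijection, taking $u$ to $v$. Match the links at corresponding vertices according to their orientation. Then map each newly reached block to its partner by such a bijection, matching the entry vertices, and continue. This defines an $L$-bi-Lipschitz bijection of $Y$ sending $u$ to $v$.
\end{proof}

\section*{Appendix A. Ends and affability}

A minimal affable equivalence relation on a Cantor set is the orbit relation of a minimal homeomorphism \cite[Theorem~4.8]{GPS}. The obstruction to affability used in \cite{ALM} is the absence of an invariant measure. It does not apply to the lamination of Theorem~\ref{thm:measure}.

Ends give another obstruction, through the following theorem of S.~Adams \cite{Adams}, see also \cite{JKL}. If a hyperfinite Borel equivalence relation preserves a probability measure, then almost every component of a locally finite Borel graph generating it has at most two ends.

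\begin{proposition}
Let $X$ be a minimal graphed Cantor set without holonomy whose generic orbit graphs have a Cantor set of ends. Then its orbit relation is not affable.
\end{proposition}

\begin{proof}
Let $X_r$ be the set of points $x$ such that removing $B(x,r)$ from the orbit graph leaves at least three infinite components. This set is closed. Indeed, let $x_n\in X_r$ tend to $x$. After passing to a subsequence, the same three vertices of the labelled sphere of radius $r+1$ lie in different infinite components for every $n$. They do so for $x$ as well, since a finite component or a connecting path would be visible in a finite ball.

By Baire's theorem some $X_r$ has nonempty interior. If the relation were affable, it would be hyperfinite and would preserve a probability measure of full support. Then $X_r$ would have positive measure, contrary to Adams's theorem.
\end{proof}

In particular, neither the lamination of Theorem~\ref{thm:measure} nor those with a Cantor set of ends in Corollary~\ref{cor:Sol} are affable.

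\begin{thebibliography}{99}

\bibitem{Adams}
Scot Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem{ALM}
Fernando Alcalde Cuesta, \'Alvaro Lozano Rojo, and Matilde Mart\'{\i}nez, \emph{Free minimal actions of solvable Lie groups which are not affable}, arXiv:2009.07931.

\bibitem{AB}
Jes\'us A. \'Alvarez L\'opez and Ram\'on Barral Lij\'o, \emph{Bounded geometry and leaves}, Math. Nachr. \textbf{290} (2017), 1448--1469.

\bibitem{AC}
Jes\'us A. \'Alvarez L\'opez and Alberto Candel, \emph{Generic coarse geometry of leaves}, Lecture Notes in Mathematics, vol. 2223, Springer, 2018; arXiv:1406.1746.

\bibitem{Blanc}
Emmanuel Blanc, \emph{Laminations minimales r\'esiduellement \`a 2 bouts}, Comment. Math. Helv. \textbf{78} (2003), 845--864.

\bibitem{CC}
John Cantwell and Lawrence Conlon, \emph{Generic leaves}, Comment. Math. Helv. \textbf{73} (1998), 306--336.

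\bibitem{DL}
Reinhard Diestel and Imre Leader, \emph{A conjecture concerning a limit of non-Cayley graphs}, J. Algebraic Combin. \textbf{14} (2001), 17--25.

\bibitem{EMT}
David B.~A. Epstein, Kenneth C. Millett, and David Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. (2) \textbf{16} (1977), 548--552.

\bibitem{EFW}
Alex Eskin, David Fisher, and Kevin Whyte, \emph{Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs}, Ann. of Math. (2) \textbf{176} (2012), 221--260.

\bibitem{Ghys1}
\'Etienne Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. (2) \textbf{141} (1995), 387--422.

\bibitem{Ghys2}
\bysame, \emph{Laminations par surfaces de Riemann}, Dynamique et g\'eom\'etrie complexes (Lyon, 1997), Panor. Synth\`eses, vol.~8, Soc. Math. France, 1999, pp.~49--95.

\bibitem{Ghys3}
\bysame, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

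\bibitem{GPS}
Thierry Giordano, Ian Putnam, and Christian Skau, \emph{Affable equivalence relations and orbit structure of Cantor dynamical systems}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 441--475.

\bibitem{Hirsch}
Morris W. Hirsch, \emph{A stable analytic foliation with only exceptional minimal sets}, Dynamical Systems (Warwick, 1974), Lecture Notes in Mathematics, vol. 468, Springer, 1975, pp.~9--10.

\bibitem{JKL}
Steve Jackson, Alexander S. Kechris, and Alain Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem{Kanai}
Masahiko Kanai, \emph{Rough isometries, and combinatorial approximations of geometries of noncompact Riemannian manifolds}, J. Math. Soc. Japan \textbf{37} (1985), 391--413.

\bibitem{PW}
Panos Papasoglu and Kevin Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. \textbf{77} (2002), 133--144.

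\bibitem{Serre}
Jean-Pierre Serre, \emph{Trees}, Springer, 1980.

\bibitem{Whyte}
Kevin Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999), 93--112.

\end{thebibliography}
\end{document}
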